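\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{etoolbox}
\AtEndEnvironment{proof}{\phantom{}\hfill$\blacksquare$}

\renewcommand{\phi}{\varphi}
\newcommand{\sys}[1]{\mathsf{#1}}
\newcommand{\IL}{\sys{IL}}
\newcommand{\CK}{\sys{CK}}
\newcommand{\WK}{\sys{WK}}
\newcommand{\IK}{\sys{IK}}
\newcommand{\Dia}{\Diamond}
\newcommand{\gB}{\Box_{g}}
\newcommand{\gD}{\Diamond_{g}}
\newcommand{\Kb}{\mathrm{K}_{\Box}}
\newcommand{\Kd}{\mathrm{K}_{\Diamond}}
\newcommand{\axN}{\mathrm{N}}
\newcommand{\axC}{\mathrm{C}}
\newcommand{\axI}{\mathrm{I}}
\newcommand{\Vars}{\mathrm{Vars}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Rig}{\mathrm{Rig}}
\newcommand{\Base}{\mathrm{Base}}
\newcommand{\Step}{\mathrm{Step}}
\newcommand{\Hor}{\mathrm{Hor}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\bn}{\mathbf{n}}
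\newcommand{\wh}{\widehat}

\title{Interpolant existence with intuitionistic diamond is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Interpolant existence with intuitionistic diamond}
\authorrunning{}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The constructive modal logics CK and WK have uniform interpolation, whereas Fischer Servi's intuitionistic modal logic IK lacks even Craig interpolation. We prove that no algorithm can tell which valid implications of IK have a Craig interpolant, although IK is decidable. This holds for a single fixed antecedent and formulas of modal depth one. The existence of deductive interpolants, of explicit definitions and of uniform pre-interpolants is undecidable too. One construction covers all logics between IK and monadic intuitionistic logic, including IK4 and IS4, as well as intuitionistic G\"odel--L\"ob logic. In the other direction, we show that Craig interpolant existence is decidable for a general class of extensions of CK that contains FIK and LIK. Among the eight standard logics between CK and IK, the problem at modal depth one is undecidable exactly when both the distribution of diamond over disjunction and Fischer Servi's interaction axiom are present.
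\keywords{Craig Interpolation \and Uniform Interpolation \and Intuitionistic Modal Logic \and Undecidability.}
\end{abstract}

\section{Introduction}

Over an intuitionistic base the modalities $\Box$ and $\Dia$ are independent, and classical $\sys K$ splits into a family of logics that differ in how the two interact. At one end lies the constructive modal logic $\CK$. At the other lies Fischer Servi's logic $\IK$~\cite{FS84}, which results from reading the modalities as quantifiers of intuitionistic first-order logic~\cite{Sim94}. The logic $\CK$ extends intuitionistic propositional logic $\IL$ with necessitation and the two axioms on the left below. The three axioms on the right lead from $\CK$ to $\IK$.
\[
\begin{array}{ll@{\qquad\quad}ll}
\Kb & \Box(p\to q)\to(\Box p\to\Box q) & \axN & \neg\Dia\bot\\
\Kd & \Box(p\to q)\to(\Dia p\to\Dia q) & \axC & \Dia(p\lor q)\to\Dia p\lor\Dia q\\
 & & \axI & (\Dia p\to\Box q)\to\Box(p\to q)
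\end{array}
\]
Wijesekera's logic~\cite{Wij90} is $\WK=\CK\oplus\axN$, and $\IK=\WK\oplus\axC\oplus\axI$. The eight logics given by subsets of $\{\axN,\axC,\axI\}$ are studied in~\cite{GSC25}.

Interpolation separates the two ends of this family. Van der Giessen and Shillito~\cite{GS26} extended Pitts' method~\cite{Pit92} to prove uniform interpolation for $\CK$ and $\WK$. In these logics every valid implication therefore has a computable interpolant. Shortly afterwards, Almeida, Bezhanishvili and Lemal~\cite{ABL26} showed that Craig interpolation fails for $\IK$, $\sys{IT}$, $\sys{IK4}$, $\sys{IS4}$ and $\sys{IGL}$. They also report an unpublished proof by G.~Bezhanishvili and Marx that it fails for monadic intuitionistic logic $\sys{MIPC}=\sys{IS5}$.

A counterexample does not say how much of interpolation is lost. One may still hope to recognise the implications that do have an interpolant, and to compute one for them. This is the \emph{interpolant existence problem}, surveyed in~\cite{KWZsurvey}. It is decidable for the guarded and two-variable fragments~\cite{JW21}, for modal logics with nominals~\cite{AJMOW23}, for weak $\sys{K4}$~\cite{KWZ24}, and for the finitely axiomatisable extensions of $\sys{K4.3}$~\cite{KWZlin}. It is undecidable for two-variable logic with two equivalence relations~\cite{WZ24}. The closest earlier work is that of Kurucz, Wolter and Zakharyaschev~\cite{KWZ25} on the one-variable fragments of classical first-order $\sys K$ and $\sys{S5}$, which are two-dimensional logics like $\IK$. There Craig interpolant existence is decidable, while uniform interpolant existence is not. We know of no published result on these problems for intuitionistic modal logics that lack interpolation.

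\paragraph{Our contributions} We prove the following.
\begin{enumerate}
\item Craig interpolant existence is undecidable for $\IK$, already for one fixed antecedent, valid implications and modal depth one (Theorem~\ref{thm:craig}). So is the existence of deductive interpolants and of explicit definitions. Since $\IK$ is decidable~\cite{Sim94,Gre98}, the size of interpolants has no computable bound.
\item The existence of uniform pre-interpolants is undecidable (Theorem~\ref{thm:uniform}). Both theorems hold for every logic between $\CK\oplus\axC\oplus\axI$ and $\sys{MIPC}$. This interval contains all fifteen logics of the intuitionistic modal cube, among them the decidable logics $\sys{IK4}$ and $\sys{IS4}$~\cite{GKMS26}. They also hold for $\sys{IGL}$~\cite{DGM24}.
\item Craig interpolant existence is decidable for every extension of $\CK$ by finitely many \emph{flat} axioms (Theorem~\ref{thm:flat}). These have no implication under a modality. This covers $\CK\oplus\axC$, $\WK\oplus\axC$, $\sys{FIK}$~\cite{BGGO24a} and $\sys{LIK}$~\cite{BGGO24b}.
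\item For $\CK\oplus\axI$ and $\WK\oplus\axI$ the problem is decidable at modal depth one (Theorem~\ref{thm:Ionly}). At that depth this completes the classification of the eight logics (Corollary~\ref{cor:dichotomy}). For these two logics we leave higher depths open.
\end{enumerate}

The lower bound rests on a simple idea. With private variables, one formula can say that all current successors of a world evolve alike along the intuitionistic order. In the shared vocabulary this amounts to an infinite scheme. A second formula exhibits three successors that differ by substitutions. The scheme then closes a set of intuitionistic formulas under these substitutions, and the resulting instances describe a tiling of the plane. An interpolant exists precisely when finitely many instances are already contradictory. The freedom to continue one successor in two incompatible ways also underlies the counterexample of~\cite{ABL26}.

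\section{Preliminaries}\label{sec:prelims}

Formulas are built from variables and $\bot$ using $\land,\lor,\to,\Box,\Dia$, with $\neg$, $\top$ and $\leftrightarrow$ defined as usual. A formula is \emph{positive} if it is built from variables using only $\land,\lor,\to$. We write $\Vars(\alpha)$ for the set of variables of $\alpha$, and say that $\alpha$ is \emph{over} $\sigma$ if $\Vars(\alpha)\subseteq\sigma$. For $\alpha$ over a tuple $\bar p$, the formula $\alpha(\bar\gamma)$ results from substituting the tuple $\bar\gamma$ for $\bar p$.

A \emph{logic} is a set of formulas that contains $\IL$, $\Kb$ and $\Kd$ and is closed under modus ponens, necessitation and substitution. We write $\Gamma\vdash_L\alpha$ if $\bigwedge\Gamma_0\to\alpha\in L$ for some finite $\Gamma_0\subseteq\Gamma$. Without a subscript, $\vdash$ refers to
\[
\IK^-:=\CK\oplus\axC\oplus\axI .
\]

\begin{definition}
Let $L$ be a logic.
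\begin{enumerate}
\item A formula $\chi$ over $\Vars(\phi)\cap\Vars(\psi)$ is a \emph{Craig interpolant} of $\phi\to\psi$ if $\phi\vdash_L\chi$ and $\chi\vdash_L\psi$. It is a \emph{deductive interpolant} if $\chi$ is derivable from $L\cup\{\phi\}$, and $\psi$ from $L\cup\{\chi\}$, by modus ponens and necessitation.
\item A formula $\chi$ over $\sigma$ is an \emph{explicit definition} of a variable $z$ over $\sigma$ modulo $\delta$ if $\delta\vdash_L z\leftrightarrow\chi$.
\item A formula $\chi$ over $\Vars(\omega)\setminus\bar r$ is a \emph{uniform pre-interpolant} of $\omega$ with respect to the variables $\bar r$ if $\chi\vdash_L\omega$, and $\lambda\vdash_L\omega$ implies $\lambda\vdash_L\chi$ for every $\lambda$ in which no variable of $\bar r$ occurs.
\end{enumerate}
\end{definition}

We need only a special kind of birelational model. A \emph{product} consists of a poset $(P,\le)$ and a set $J$ of \emph{individuals} with a binary relation $R$. A model on it assigns to each variable a subset of $P\times J$ that is upward closed in the first coordinate. The connectives $\bot,\land,\lor$ are evaluated pointwise, and
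\begin{align*}
(v,i)\Vdash\alpha\to\beta &\iff (v',i)\Vdash\alpha\text{ implies }(v',i)\Vdash\beta,\text{ for all }v'\ge v,\\
(v,i)\Vdash\Box\alpha &\iff (v',i')\Vdash\alpha\text{ for all }v'\ge v\text{ and all }i'\text{ with }iRi',\\
(v,i)\Vdash\Dia\alpha &\iff (v,i')\Vdash\alpha\text{ for some }i'\text{ with }iRi'.
\end{align*}
The product is a \emph{cluster product} if $R=J\times J$. It is a \emph{fan product} if $R=\{*\}\times(J\setminus\{*\})$ for some $*\in J$.

\begin{definition}
A logic is \emph{eligible} if it contains $\IK^-$ and is valid on all cluster products or valid on all fan products.
\end{definition}

Products satisfy Fischer Servi's two confluence conditions. Cluster products validate $\sys{MIPC}$, so every logic between $\IK^-$ and $\sys{MIPC}$ is eligible. In a fan product $R$ is transitive and ${\le}$ followed by $R$ admits no infinite path, so $\sys{IGL}$ is eligible too.

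We reserve a variable $g$ and put $\gB\alpha:=\Box(g\to\alpha)$ and $\gD\alpha:=\Dia(g\land\alpha)$. In $\IK^-$ these guarded modalities again satisfy necessitation, $\Kb$, $\Kd$, $\axC$ and $\axI$. For $\axI$, apply the axiom to $g\land\alpha$ and $g\to\beta$; the other cases are immediate. In particular $\gB\alpha,\gD\beta\vdash\gD(\alpha\land\beta)$, which we use without mention.

\section{Tilings in intuitionistic logic}\label{sec:tilings}

A \emph{tile set} is a finite non-empty set $T\subseteq\NN$ with two binary relations $\Hor$ and $\Ver$. A \emph{tiling} of $X\subseteq\ZZ^2$ is a map $\tau:X\to T$ such that $(\tau(m,n),\tau(m+1,n))\in\Hor$ and $(\tau(m,n),\tau(m,n+1))\in\Ver$ whenever both cells lie in $X$. By Berger's theorem~\cite{Ber66}, the set of tile sets that do not tile $\ZZ^2$ is $\Sigma^0_1$-complete. By K\"onig's lemma, such a tile set fails to tile some finite square.

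Truth is persistent, so a formula changes its value at most once along a chain, and variables cannot label the cells of an unbounded grid directly. We address cells by substitution instances instead, using the Rieger--Nishimura ladder~\cite{Nis60}. This use of ladders goes back to the undecidable superintuitionistic calculi of Shehtman and Chagrov; see~\cite[Ch.~16]{CZ97}.

Fix the variables $\bar p=(x_1,y_1,x_2,y_2,x_3,y_3,q,e,f)$. For $i\in\{1,2,3\}$ put
\[
u^i_0:=x_i,\qquad u^i_1:=y_i,\qquad u^i_{n+2}:=u^i_{n+1}\lor(u^i_{n+1}\to u^i_n).
\]
For $m,n,k\in\NN$ and a tile set $T$ define the positive formulas
\begin{align*}
t_{m,n,k}:={}& u^1_{m+1}\land u^2_{n+1}\land u^3_{k+1}\to u^1_m\lor u^2_n\lor u^3_k\lor q,\\
\theta_{m,n}:={}&\Big(f\to e\lor\bigvee_{(j,k)\in\Hor,\ (j,l)\in\Ver}(t_{m,n,j}\land t_{m+1,n,k}\land t_{m,n+1,l})\Big)\\
&\land\bigwedge_{j,k\in T,\ j\ne k}(f\land t_{m,n,j}\land t_{m,n,k}\to e),
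\end{align*}
omitting empty conjunctions and disjunctions. We read $t_{m,n,k}$ as ``cell $(m,n)$ carries tile $k$''.

For $i\in\{1,2\}$, let $h_i$ be the substitution that sends $x_i$ to $u^i_1$ and $y_i$ to $u^i_2$ and fixes all other variables. Let $h_0$ be the identity. By induction $h_iu^i_n=u^i_{n+1}$, and so
\begin{equation}\label{eq:shift}
h_1\theta_{m,n}=\theta_{m+1,n},\qquad h_2\theta_{m,n}=\theta_{m,n+1}.
\end{equation}

\begin{lemma}\label{lem:square}
If $T$ does not tile the finite square $Q\subseteq\NN^2$, then the formulas $\theta_{m,n}$ with $(m,n)\in Q$ together imply $f\to e$ in $\IL$.
\end{lemma}
\begin{proof}
Otherwise some point of a Kripke model forces these formulas and $f$, but not $e$. For each $(m,n)\in Q$ it then forces $t_{m,n,j}$ for exactly one $j\in T$; call this tile $\tau(m,n)$. The first conjuncts of the $\theta_{m,n}$ show that $\tau$ tiles $Q$.
\end{proof}

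For a valuation $U$ of $\bar p$ by upsets of a poset, $U(\alpha)$ denotes the truth set of a modality-free formula $\alpha$.

\begin{lemma}\label{lem:poset}
Suppose that $T$ tiles $\ZZ^2$. Then there are a poset $P$ with least element $o$, a valuation $U$ of $\bar p$ on $P$, and an action of $\ZZ^2$ on $P$ by automorphisms, written $v\mapsto v-d$, with the following properties.
\begin{enumerate}
\item $U(\theta_{m,n})=P$ for all $m,n$, and $U(f)=P\setminus\{o\}$. The point $o$ refutes $f\to e$ and $x_1$.
\item $U(u^i_n)\subsetneq U(u^i_{n+1})$ for all $i$ and $n$.
\item Put $U_d(p):=\{v\mid v-d\in U(p)\}$. Then $U_{(1,0)}(p)=U(h_1p)$ and $U_{(0,1)}(p)=U(h_2p)$ for all $p\in\bar p$.
\end{enumerate}
\end{lemma}
\begin{proof}
For integers, put $n\sqsubseteq n'$ if $n'=n$ or $n'\le n-2$. This is a partial order, and we extend it coordinatewise to $\ZZ^3$. The points of $P$ are the least element $o$, all tilings $\tau$ of $\ZZ^2$, and two points $c_\bn,w_\bn$ for each $\bn=(n_1,n_2,n_3)\in\ZZ^3$. Apart from reflexivity and $o\le v$, the order is given by
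\[
\begin{array}{l@{\quad}l}
w_\bn\le w_{\bn'}\text{ and }c_\bn\le w_{\bn'} & \text{iff }\bn\sqsubseteq\bn',\\
\tau\le w_\bn & \text{always},\\
\tau\le c_\bn & \text{iff }n_3\ne\tau(n_1,n_2).
\end{array}
\]
Let $L^i_n:=\{c_\bn,w_\bn\mid n_i<n\}$, which is an upset. Put $U(x_i)=L^i_0$ and $U(y_i)=L^i_1$. Let $q$ be true exactly at the points $w_\bn$, let $e$ be true exactly at the points $c_\bn$ and $w_\bn$, and let $f$ be true everywhere except at $o$.

We claim that $U(u^i_n)=L^i_n$. Suppose this holds for $n$ and $n+1$. Then $u^i_{n+1}\to u^i_n$ fails exactly at the points that lie weakly below a point with $i$-th coordinate $n$. These are $o$, the tilings, and the points $c_\bn,w_\bn$ with $n_i=n$ or $n_i\ge n+2$. Hence $u^i_{n+1}\lor(u^i_{n+1}\to u^i_n)$ holds exactly on $L^i_{n+2}$. This proves the claim, and with it (2).

By the claim, $c_{(m,n,k)}$ is the only point that forces the antecedent of $t_{m,n,k}$ and refutes its consequent. So a tiling $\tau$ forces $t_{m,n,k}$ iff $\tau(m,n)=k$. The tilings are exactly the points that force $f$ and refute $e$, and there is at least one. This gives (1).

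For $d=(d_1,d_2)$ put $o-d=o$, $c_\bn-d=c_{\bn-(d_1,d_2,0)}$ and $w_\bn-d=w_{\bn-(d_1,d_2,0)}$. Let $\tau-d$ be the tiling $d'\mapsto\tau(d'+d)$. This is an action by automorphisms. We have $U_{(1,0)}(x_1)=L^1_1$ and $U_{(1,0)}(y_1)=L^1_2$, while $U_{(1,0)}$ agrees with $U$ on the other variables. The case of $(0,1)$ is symmetric, so (3) holds.
\end{proof}

\section{Undecidability}\label{sec:undec}

We begin with a syntactic lemma that produces interpolants and a semantic lemma that excludes them.

\subsection{Tracking and deleting successors}

For a formula $\beta$ and a tuple of formulas $\bar\gamma=(\gamma_p)_{p\in\bar p}$ put
\begin{align*}
\Tr(\beta,\bar\gamma)&:=\bigwedge_{p\in\bar p}\big((\gamma_p\to\gB(\beta\to p))\land(\gD(\beta\land p)\to\gamma_p)\big),\\
\Rig(\bar\gamma)&:=\bigwedge_{p\in\bar p}(\gD\gamma_p\to\gB\gamma_p).
\end{align*}
The first formula says that the values of $\bar p$ at the $\beta$-successors track the values of $\bar\gamma$ at the current individual. In these two definitions and in the next lemma, $\bar p$ may be any tuple of variables.

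\begin{lemma}\label{lem:track}
For every positive formula $\alpha$ over $\bar p$:
\begin{enumerate}
\item $\Tr(\beta,\bar\gamma)\vdash\alpha(\bar\gamma)\to\gB(\beta\to\alpha)$ and $\Tr(\beta,\bar\gamma)\vdash\gD(\beta\land\alpha)\to\alpha(\bar\gamma)$;
\item $\Rig(\bar p)\vdash\gD\alpha\to\gB\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove the two claims of (1) simultaneously by induction on $\alpha$. Variables and conjunctions are immediate, and so is the first claim for disjunctions. The second claim for disjunctions follows from $\axC$.

Let $\alpha=\alpha_1\to\alpha_2$. For the first claim, assume $\alpha(\bar\gamma)$. From $\gD(\beta\land\alpha_1)$ the induction hypothesis gives $\alpha_1(\bar\gamma)$, hence $\alpha_2(\bar\gamma)$, hence $\gB(\beta\to\alpha_2)$. By $\axI$ we obtain $\gB(\beta\land\alpha_1\to(\beta\to\alpha_2))$, which is equivalent to $\gB(\beta\to\alpha)$. For the second claim, assume $\gD(\beta\land\alpha)$ and $\alpha_1(\bar\gamma)$. Then $\gB(\beta\to\alpha_1)$, hence $\gD(\beta\land\alpha_2)$, hence $\alpha_2(\bar\gamma)$.

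For (2), take $\beta=\top$ and $\gamma_p=\gD p$. Then $\Rig(\bar p)\vdash\Tr(\beta,\bar\gamma)$, and (1) leads from $\gD\alpha$ through $\alpha(\bar\gamma)$ to $\gB\alpha$.
\end{proof}

Fix an eligible logic $L$. Let $P$ be a poset with least element $o$, and let $(V_d)_{d\in D}$ be valuations on $P$ of a set $\sigma$ of variables with $g\notin\sigma$. For $E\subseteq D$ we define a model $M_E$. Its individuals are $*$, an \emph{early copy} $d^0$ of each $d\in E$, and a \emph{late copy} $d^1$ of each $d\in D$. Its relation is the cluster, or the fan with centre $*$, chosen so that $L$ is valid. A variable $p\in\sigma$ holds at $(v,d^j)$ iff $v\in V_d(p)$. The variable $g$ holds at $(v,d^j)$ iff $j=0$ or $v\ne o$. All variables of $\sigma\cup\{g\}$ are false at the points $(v,*)$.

Thus, seen from $*$, the guarded modalities range over the early copies at $o$ and over all copies elsewhere.

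\begin{lemma}\label{lem:delete}
Let $\Sigma$ be a set of formulas over $\sigma\cup\{g\}$ that is closed under subformulas, and let $E'\subseteq E$. Suppose that for each $d\in E$ there is $c\in E'$ such that $(o,d^0)$ and $(o,c^0)$ agree on $\Sigma$ in $M_E$. Then:
\begin{enumerate}
\item for all $v\in P$ and $d\in E\setminus E'$ there is an individual $i\ne *$ of $M_{E'}$ such that $(v,d^0)$ and $(v,i)$ agree on $\Sigma$ in $M_E$;
\item $M_E$ and $M_{E'}$ agree on $\Sigma$ at every point of $M_{E'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $v=o$, (1) is the hypothesis. For $v\ne o$ take $i=d^1$: exchanging $d^0$ and $d^1$ is an automorphism of the part of $M_E$ above $v$.

We prove (2) by induction on formulas. The models have the same poset, so only the modal cases need an argument. An individual that sees a deleted copy sees every individual other than $*$. By (1), at each $v\in P$ it therefore sees a retained individual that agrees with the deleted one on $\Sigma$. So the deletion affects neither the clause for $\Box$ nor the clause for $\Dia$.
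\end{proof}

\subsection{Craig interpolants and definitions}

From now on $\bar p$ is again the tuple of Section~\ref{sec:tilings}. Take new variables $a,b_0,b_1,b_2,z$ and new tuples $\bar r=(r_p)_{p\in\bar p}$ and $\bar s=(s_p)_{p\in\bar p}$. For $j\in\{0,1,2\}$ let $\bar s^j$ be the tuple with entries $s^j_p:=(h_jp)(\bar s)$. Then $\alpha(\bar s^j)=(h_j\alpha)(\bar s)$ for all $\alpha$ over $\bar p$. Define
\begin{align*}
\phi&:=\gB(f\lor a)\land\Tr(a,\bar r),\\
\eta&:=\textstyle\bigwedge_{j\le 2}\big(\gD b_j\land\Tr(b_j,\bar s^j)\big),\\
\psi_T&:=\eta\land\theta_{0,0}(\bar s)\to\gD f\lor(s_f\to s_e)\lor s_{x_1},\\
\delta_T&:=(z\to\phi)\land(\psi_T\to z).
\end{align*}
All these formulas have modal depth one, and $\phi$ does not depend on $T$. The variables shared by $\phi$ and $\psi_T$ are $\bar p$ and $g$.

\begin{lemma}\label{lem:valid}
$\phi\vdash\psi_T$ for every tile set $T$.
\end{lemma}
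\begin{proof}
Assume $\phi$ and $\eta$. By $\axC$, from $\gB(f\lor a)$ and $\gD b_j$ we get $\gD f\lor\gD(a\land b_j)$. We are done if $\gD f$ holds, so assume $\gD(a\land b_j)$ for $j=0,1$. Then $r_p$ gives $\gB(a\to p)$, hence $\gD(b_j\land p)$, hence $s^j_p$. The converse is symmetric. Thus $s^0_p\leftrightarrow s^1_p$ for all $p\in\bar p$. Write $x$ and $y$ for $s_{x_1}$ and $s_{y_1}$. The cases $p=x_1$ and $p=y_1$ read $x\leftrightarrow y$ and $y\leftrightarrow y\lor(y\to x)$. Together they give $x$.
\end{proof}

\begin{theorem}\label{thm:craig}
Let $L$ be an eligible logic and $T$ a tile set. The following are equivalent.
\begin{enumerate}
\item $T$ does not tile $\ZZ^2$.
\item $\phi\to\psi_T$ has a Craig interpolant in $L$.
\item $\phi\to\psi_T$ has a deductive interpolant in $L$.
\item In $L$, the variable $z$ has an explicit definition over $\bar p\cup\{g\}$ modulo $\delta_T$.
\end{enumerate}
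\end{theorem}
\begin{proof}
A Craig interpolant is also a deductive interpolant and an explicit definition of $z$, so (2) implies (3) and (4). We show that (1) implies (2), and that (3) and (4) both fail when (1) does.

\medskip\noindent\emph{Case 1: $T$ does not tile $\ZZ^2$.}
For positive $\alpha$ over $\bar p$ put
\[
S(\alpha):=\gD\alpha\to\gD f\lor\gB(f\lor\alpha).
\]
We first show $\phi\vdash S(\alpha)$. From $\gD\alpha$ and $\gB(f\lor a)$ we get $\gD f\lor\gD(a\land\alpha)$ by $\axC$. In the second case Lemma~\ref{lem:track} gives $\alpha(\bar r)$ and then $\gB(a\to\alpha)$. With $\gB(f\lor a)$ this yields $\gB(f\lor\alpha)$.

Next we show, for $j\in\{1,2\}$, that
\begin{equation}\label{eq:step}
S(\alpha),\ \eta,\ \alpha(\bar s)\ \vdash\ \gD f\lor(h_j\alpha)(\bar s).
\end{equation}
Lemma~\ref{lem:track} turns $\alpha(\bar s)$ into $\gB(b_0\to\alpha)$, so $\gD b_0$ gives $\gD\alpha$. By $S(\alpha)$ we have $\gD f$ or $\gB(f\lor\alpha)$. In the second case $\gD b_j$ and $\axC$ give $\gD f\lor\gD(b_j\land\alpha)$. Finally, $\gD(b_j\land\alpha)$ gives $\alpha(\bar s^j)$ by Lemma~\ref{lem:track}. This proves~\eqref{eq:step}.

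Choose $N$ such that $T$ does not tile $\{0,\dots,N\}^2$, and let
\[
\chi:=\textstyle\bigwedge_{m,n\le N}S(\theta_{m,n}).
\]
Then $\chi$ is over $\bar p\cup\{g\}$ and $\phi\vdash\chi$. By~\eqref{eq:shift}, \eqref{eq:step} and induction on $m+n$, the formulas $\chi$, $\eta$ and $\theta_{0,0}(\bar s)$ imply $\gD f\lor\theta_{m,n}(\bar s)$ for all $m,n\le N$. By Lemma~\ref{lem:square} they imply $\gD f\lor(s_f\to s_e)$. Hence $\chi\vdash\psi_T$, and $\chi$ is a Craig interpolant in every extension of $\IK^-$.

\medskip\noindent\emph{Case 2: $T$ tiles $\ZZ^2$.}
Take $P$ and $(U_d)_{d\in\ZZ^2}$ from Lemma~\ref{lem:poset}. Form the models $M_E$ with $\sigma=\bar p$, $D=\ZZ^2$ and $V_d=U_d$. Put $d_0=(0,0)$, $d_1=(1,0)$ and $d_2=(0,1)$, and let $M:=M_{\{d_0\}}$ and $M':=M_{\ZZ^2}$.

For each $c\in\ZZ^2$, the map given by $(v,d^j)\mapsto(v-c,(d-c)^j)$ and $(v,*)\mapsto(v-c,*)$ is an automorphism of $M'$. Since $o-c=o$, all points $(o,d^0)$ of $M'$ satisfy the same formulas over $\bar p\cup\{g\}$. So Lemma~\ref{lem:delete} applies to $M'$ and $M$, with $\Sigma$ the set of all these formulas.

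Expand $M$ as follows. The variable $a$ holds exactly at the early copy of $d_0$, and $r_p$ holds at $(v,i)$ iff $v\in U(p)$. The variable $z$ holds everywhere. At $o$ the only individual satisfying $g$ satisfies $a$, and elsewhere every copy satisfies $f$. So $\gB(f\lor a)$ holds at $(o,*)$. Each of $r_p$, $\gB(a\to p)$ and $\gD(a\land p)$ holds at $(v,*)$ iff $v\in U(p)$. Hence $\phi$ holds at all points $(v,*)$. It holds at the other points too: in a cluster its value does not depend on the individual, and in a fan it is trivially true at individuals without successors. So $\phi$ and $\delta_T$ are true throughout $M$.

Expand $M'$ as follows. The variable $b_j$ holds exactly at the early copy of $d_j$, and $s_p$ holds at $(v,i)$ iff $v\in U(p)$. By Lemma~\ref{lem:poset}(3), each of $s^j_p$, $\gB(b_j\to p)$ and $\gD(b_j\land p)$ holds at $(v,*)$ iff $v\in U_{d_j}(p)$. So $\eta$ holds at $(o,*)$. By Lemma~\ref{lem:poset}(1), $\theta_{0,0}(\bar s)$ holds there, while $\gD f$, $s_f\to s_e$ and $s_{x_1}$ fail. Thus $(o,*)$ refutes $\psi_T$.

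Further, in $M'$ let $a$ be false everywhere, let all $r_p$ be true everywhere, and let $z$ hold at $(v,i)$ iff $v\ne o$. Then $\phi$ holds at $(v,*)$ for all $v\ne o$. So $\delta_T$ holds at $(o,*)$.

A deductive interpolant would be true throughout $M$. By both parts of Lemma~\ref{lem:delete} it would be true throughout $M'$, and then so would $\psi_T$, a contradiction. An explicit definition of $z$ would be true at $(o,*)$ in $M$ and false at $(o,*)$ in $M'$, contradicting Lemma~\ref{lem:delete}(2).
\end{proof}

\subsection{Uniform interpolants}

We now use the variables that are to be eliminated to name one successor at a time, as is done classically in~\cite{JLMSW17,KWZ25}. Our formula says that the successors form an initial segment of the ladder, on which the tiling constraints hold.

For $4$-tuples of formulas define
\begin{gather*}
\bar\alpha\preceq\bar\beta:=\textstyle\bigwedge_{i\le4}(\alpha_i\to\beta_i),\qquad
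\bar\alpha\approx\bar\beta:=(\bar\alpha\preceq\bar\beta)\land(\bar\beta\preceq\bar\alpha),\\
\bar\alpha^+:=\big(\alpha_2,\ \alpha_2\lor(\alpha_2\to\alpha_1),\ \alpha_4,\ \alpha_4\lor(\alpha_4\to\alpha_3)\big).
\end{gather*}
Let $\theta[\bar\alpha,\bar\beta]$ be $\theta_{0,0}$ with $\alpha_1,\alpha_2,\beta_3,\beta_4$ substituted for $x_1,y_1,x_2,y_2$. For $n\ge1$ put $\kappa_n:=(u^1_n,u^1_{n+1},u^2_n,u^2_{n+1})$. Then
\[
\kappa_n^+=\kappa_{n+1},\qquad \theta[\kappa_m,\kappa_n]=\theta_{m,n},\qquad \vdash\kappa_n\preceq\kappa_{n+1}.
\]
In this subsection $\bar z$ and $\bar r$ are $4$-tuples of new variables. Define
\begin{align*}
\Base:={}&\Rig(\bar p)\land\gD(\bar z\approx\kappa_1)\land\gB(\kappa_1\preceq\bar z),\\
\Step(\bar r):={}&\gB\theta[\bar r,\bar z]\land{}\\
&\Big(\gB(\bar z\preceq\bar r)\lor\big(\gD(\bar z\approx\bar r^+)\land\gB((\bar z\preceq\bar r)\lor(\bar r^+\preceq\bar z))\big)\Big),\\
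\omega_T:={}&\gB(f\to e)\lor\Big(\Base\land\big(\Rig(\bar r)\land\gD(\bar z\approx\bar r)\to\Step(\bar r)\big)\Big).
\end{align*}
Let $\omega_T^n$ be $\omega_T$ with $\kappa_n$ substituted for $\bar r$. For $K\ge1$, with $m$ and $n$ ranging over $\{1,\dots,K\}$, put
\[
\lambda_K:=\Rig(\bar p)\land\bigwedge_n\gD(\bar z\approx\kappa_n)\land\gB\bigvee_n(\bar z\approx\kappa_n)\land\bigwedge_{m,n}\gB\theta_{m,n}.
\]

\begin{lemma}\label{lem:lambda}
\begin{enumerate}
\item $\lambda_K\vdash\omega_T$ for all $K\ge1$.
\item If $T$ does not tile $\{1,\dots,N\}^2$, then $\omega_T^1,\dots,\omega_T^N\vdash\gB(f\to e)\lor\lambda_1\lor\dots\lor\lambda_N$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Assume $\lambda_K$. Then $\Base$ holds, because the $\kappa_n$ increase. Assume also $\Rig(\bar r)$ and $\gD(\bar z\approx\bar r)$. We get $\gD\bigvee_m(\bar r\approx\kappa_m)$. By $\axC$ we may assume $\gD(\bar r\approx\kappa_m)$ for one $m\le K$, and Lemma~\ref{lem:track}(2) gives $\gB(\bar r\approx\kappa_m)$. Under $\gB$ we have $\bar z\approx\kappa_n$ for some $n\le K$, and we have $\theta_{m,n}$. So $\gB\theta[\bar r,\bar z]$ holds. If $m=K$, then $\gB(\bar z\preceq\bar r)$. If $m<K$, then $\gB(\bar r^+\approx\kappa_{m+1})$, and the second alternative in $\Step(\bar r)$ follows.

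(2) By Lemma~\ref{lem:track}(2), $\Rig(\bar p)$ implies $\Rig(\kappa_n)$. So either $\gB(f\to e)$ holds, or we have $\Base$ and the implications $\gD(\bar z\approx\kappa_n)\to\Step(\kappa_n)$ for all $n\le N$. Assume the latter, and let
\[
\iota_n:=\bigwedge_{1\le m\le n}\gD(\bar z\approx\kappa_m)\land\gB\Big((\kappa_n\preceq\bar z)\lor\bigvee_{1\le m<n}(\bar z\approx\kappa_m)\Big).
\]
Then $\iota_1$ holds. Suppose that $\iota_n$ holds for some $n\le N$. For $1\le m,l\le n$ we get $\Step(\kappa_m)$, hence $\gB\theta[\kappa_m,\bar z]$. With $\gD(\bar z\approx\kappa_l)$ this gives $\gD\theta_{m,l}$, and so $\gB\theta_{m,l}$ by Lemma~\ref{lem:track}(2). If $n=N$, then Lemma~\ref{lem:square} gives $\gB(f\to e)$. If $n<N$, then the first alternative in $\Step(\kappa_n)$ gives $\lambda_n$ and the second gives $\iota_{n+1}$. The claim follows by considering $n=1,\dots,N$ in turn.
\end{proof}

\begin{theorem}\label{thm:uniform}
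Let $L$ be an eligible logic. Then $\omega_T$ has a uniform pre-interpolant with respect to $\bar r$ in $L$ if and only if $T$ does not tile $\ZZ^2$.
\end{theorem}
\begin{proof}
Suppose that $T$ does not tile $\{1,\dots,N\}^2$, and let $\chi:=\gB(f\to e)\lor\lambda_1\lor\dots\lor\lambda_N$. By Lemma~\ref{lem:lambda}(1), $\chi\vdash\omega_T$. If $\lambda$ contains no variable of $\bar r$ and $\lambda\vdash_L\omega_T$, then $\lambda\vdash_L\omega_T^n$ for all $n$ by substitution. So $\lambda\vdash_L\chi$ by Lemma~\ref{lem:lambda}(2). Thus $\chi$ is a uniform pre-interpolant.

Now suppose that $T$ tiles $\ZZ^2$ and that $\chi$ is a uniform pre-interpolant. Let $\Sigma$ be the set of subformulas of $\chi$, and take $K>2^{|\Sigma|}$. Take $P$ and $U$ from Lemma~\ref{lem:poset}, and let $\sigma=\bar p\cup\bar z$ and $D=\{1,\dots,K\}$. Let $V_n$ agree with $U$ on $\bar p$ and assign to $\bar z$ the truth sets of the entries of $\kappa_n$ under $U$. Then $\lambda_K$ holds at $(o,*)$ in $M_D$. By Lemma~\ref{lem:lambda}(1) we have $\lambda_K\vdash_L\chi$, so $\chi$ holds there too.

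By the choice of $K$, there are $m<m'$ in $D$ whose early copies agree on $\Sigma$ at $o$. Let $E=D\setminus\{m\}$. By Lemma~\ref{lem:delete}, $\chi$ holds at $(o,*)$ in $M_E$. Since $\chi\vdash_L\omega^n_T$ by substitution, all $\omega^n_T$ hold at this point. The early copy of $m'$ refutes $f\to e$ at $o$. So $\Base$ holds at $(o,*)$, and so do all implications $\gD(\bar z\approx\kappa_n)\to\Step(\kappa_n)$.

By Lemma~\ref{lem:poset}(2), the point $(o,l^0)$ forces $\bar z\preceq\kappa_n$ iff $l\le n$, and it forces $\kappa_n\preceq\bar z$ iff $n\le l$. Hence $\gD(\bar z\approx\kappa_n)$ holds at $(o,*)$ iff $n\in E$. From $\Base$ we get $m\ge2$, and then $\Step(\kappa_{m-1})$ holds. Its first alternative fails because $m'\in E$, and its second fails because $m\notin E$. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:undec}
Let $L$ be an eligible logic.
\begin{enumerate}
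\item The existence problems for Craig interpolants, deductive interpolants, explicit definitions and uniform pre-interpolants in $L$ are $\Sigma^0_1$-hard. This holds for formulas of modal depth one over a fixed finite set of variables.
\item If $L$ is recursively enumerable, Craig interpolant existence is $\Sigma^0_1$-complete, even for valid implications with the fixed antecedent $\phi$.
\item If $L$ is decidable, no computable function of an implication bounds the size of its smallest Craig interpolant, when it has one.
\end{enumerate}
\end{corollary}
\begin{proof}
The formulas $\psi_T$, $\delta_T$ and $\omega_T$ are computable from $T$. So (1) and the hardness in (2) follow from Berger's theorem, Lemma~\ref{lem:valid} and Theorems~\ref{thm:craig} and~\ref{thm:uniform}. For the upper bound, enumerate interpolants together with their proofs. A bound as in (3) would leave finitely many candidates to test, contradicting (1).
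\end{proof}

\section{Decidability}\label{sec:dec}

Lemma~\ref{lem:track} uses both $\axC$ and $\axI$. We now show that neither can be dropped.

An \emph{$L$-algebra} is a Heyting algebra with operations $\Box$ and $\Dia$ that validates $L$. To validate $\CK$ it suffices that both operations are monotone and satisfy
\begin{equation}\label{eq:ck}
\top\le\Box\top,\qquad \Box x\land\Box y\le\Box(x\land y),\qquad \Box x\land\Dia y\le\Dia(x\land y).
\end{equation}

In this section $\phi_1\to\phi_2$ is an arbitrary implication, and $\sigma:=\Vars(\phi_1)\cap\Vars(\phi_2)$. A \emph{witness} for it consists of finite $L$-algebras $B_1,B_2$ with a common subalgebra $A$, and valuations $v_i:\Vars(\phi_i)\to B_i$, such that:
\begin{enumerate}
\item $v_1$ and $v_2$ agree on $\sigma$ and send it into $A$;
\item no $x\in A$ satisfies both $v_1(\phi_1)\le x$ in $B_1$ and $x\le v_2(\phi_2)$ in $B_2$.
\end{enumerate}
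A witness excludes a Craig interpolant, whose value would be such an $x$. If $L$ is finitely axiomatised, both witnesses and interpolants can be enumerated. To decide interpolant existence it is then enough to show that every implication without an interpolant has a witness.

Let $F_0$, $F_1$ and $F_2$ be the Lindenbaum algebras of $L$ over $\sigma$, $\Vars(\phi_1)$ and $\Vars(\phi_2)$. So $F_0$ is a subalgebra of $F_1$ and of $F_2$. Let $\wh F_i$ be the bounded distributive lattice of all filters of $F_i$, including the improper one, ordered by \emph{reverse} inclusion. Its joins are intersections, and $X\land Y$ is the filter generated by $X\cup Y$. We identify $x\in F_i$ with its principal filter, and a filter of $F_0$ with the filter it generates in $F_i$. These identifications are embeddings of bounded lattices. All sublattices below contain the bounds.

A finite sublattice of $\wh F_i$ is a Heyting algebra with its own implication. If it contains the elements $x$, $y$ and $x\to y$ of $F_i$, then its implication sends $(x,y)$ to $x\to y$. Indeed, $X\land x\le y$ holds iff $x\to y\in X$.

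The next lemma is an algebraic version of the mosaic technique of~\cite{JW21,AJMOW23}, which records the set of types realised in each bisimulation class.

\begin{lemma}\label{lem:layer}
Let $G_i\subseteq\wh F_i$ be finite, for $i=1,2$. There are finite sublattices $A\subseteq\wh F_0$ and $B_i\subseteq\wh F_i$ such that $G_i\subseteq B_i$, $G_i\cap\wh F_0\subseteq A$, and $A$ is a Heyting subalgebra of both $B_1$ and $B_2$.
\end{lemma}
\begin{proof}
For $X\in\wh F_i$ put $\exists X:=X\cap F_0$. This map preserves joins and fixes $\wh F_0$. For $Y\in\wh F_0$ we have $X\le Y$ iff $\exists X\le Y$. Moreover,
\begin{equation}\label{eq:frob}
\exists(Y\land X)=Y\land\exists X.
\end{equation}
For the non-trivial inclusion, let $y\land x\le y'$ with $y\in Y$, $x\in X$ and $y'\in F_0$. Then $y\to y'\in X\cap F_0$, so $y'\in Y\land\exists X$.

We may assume that each $G_i$ is a sublattice, as finitely generated distributive lattices are finite. Let $A$ be the sublattice generated by all $\exists X$ with $X\in G_1$ or $X\in G_2$. Let $B_i$ be the sublattice generated by $A\cup G_i$. Each element of $B_i$ is a join of elements $Y\land X$ with $Y\in A$ and $X\in G_i$. So $\exists$ maps $B_i$ into $A$, by~\eqref{eq:frob}. For $Y,Y'\in A$ and $X\in B_i$ we obtain
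\[
X\land Y\le Y'\iff\exists X\land Y\le Y'\iff\exists X\le Y\to_AY'\iff X\le Y\to_AY'.
\]
Hence the implications of $A$ and $B_i$ agree on $A$.
\end{proof}

\subsection{Flat axioms}

A \emph{lattice combination} of some formulas is built from them using $\land,\lor,\bot,\top$.

\begin{definition}
An axiom is \emph{flat} if it has the form $\alpha_0\land(\alpha_1\to\alpha_2)\to\alpha_3$, where $\alpha_1$ and $\alpha_2$ share no variable, and each $\alpha_j$ is a lattice combination of formulas $\Box\beta$ and $\Dia\beta$ in which $\beta$ is a lattice combination of variables.
\end{definition}

Taking $\alpha_1=\alpha_2=\top$ gives the implications $\alpha_0\to\alpha_3$. Up to intuitionistic equivalence, the following are therefore flat: $\axN$, $\axC$, the laws~\eqref{eq:ck}, and the monotonicity laws $\Box(p\land q)\to\Box p$ and $\Dia(p\land q)\to\Dia p$. The logics $\sys{FIK}$~\cite{BGGO24a} and $\sys{LIK}$~\cite{BGGO24b} extend $\WK\oplus\axC$ by the flat axioms
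\[
\Box(p\lor q)\land(\Dia p\to\Box q)\to\Box q\qquad\text{and}\qquad\Box(p\lor q)\to\Dia p\lor\Box q,
\]
respectively.

\begin{theorem}\label{thm:flat}
Craig interpolant existence is decidable for every extension $L$ of $\CK$ by finitely many flat axioms.
\end{theorem}
\begin{proof}
Suppose that $\phi_1\to\phi_2$ has no interpolant in $L$, so that $L$ is consistent. We build a witness.

For $X\in\wh F_i$ let $\Box X$ and $\Dia X$ be the filters generated by $\{\Box x\mid x\in X\}$ and $\{\Dia x\mid x\in X\}$. These operations respect our identifications. If $\alpha$ is built from variables using only $\land,\lor,\bot,\top,\Box,\Dia$, then $\alpha(\bar X)$ is the upward closure of $\{\alpha(\bar x)\mid\bar x\in\bar X\}$. This follows by induction, since all these operations are monotone and filters are directed downwards.

We claim that for every flat theorem $\alpha_0\land(\alpha_1\to\alpha_2)\to\alpha_3$ of $L$ and all $Y,\bar X$ in $\wh F_i$,
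\begin{equation}\label{eq:quasi}
Y\le\alpha_0(\bar X)\ \text{ and }\ Y\land\alpha_1(\bar X)\le\alpha_2(\bar X)\quad\text{imply}\quad Y\le\alpha_3(\bar X).
\end{equation}
Let $\bar x\in\bar X$. There are $y\in Y$ and $\bar x'\in\bar X$ with $y\land\alpha_1(\bar x')\le\alpha_2(\bar x)$. Let $\bar x''$ be the meet of $\bar x$ and $\bar x'$ at the variables of $\alpha_1$, and let it equal $\bar x$ at the other variables. As $\alpha_1$ and $\alpha_2$ share no variable, $y\land\alpha_1(\bar x'')\le\alpha_2(\bar x'')$. So $Y$ contains $\alpha_1(\bar x'')\to\alpha_2(\bar x'')$. It also contains $\alpha_0(\bar x'')$, hence $\alpha_3(\bar x'')$, hence $\alpha_3(\bar x)$. This proves~\eqref{eq:quasi}.

Let $n$ exceed the modal depths of $\phi_1$ and $\phi_2$. Put $A^0=B^0_1=B^0_2=\{\bot,\top\}$. Obtain $A^{k+1},B^{k+1}_1,B^{k+1}_2$ from Lemma~\ref{lem:layer}, where $G_i$ consists of the subformulas of $\phi_i$ and all $\Box X$ and $\Dia X$ with $X\in B^k_i$. Then $\Box$ and $\Dia$ map $B_i^k$ into $B_i^{k+1}$ and $A^k$ into $A^{k+1}$. Also $\sigma\subseteq A^{k+1}$.

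Choose a Heyting homomorphism $\varepsilon:F_0\to\{\bot,\top\}$. On the finite Heyting algebra $B_i:=B_i^0\times\dots\times B_i^n$ define
\[
\Box(X_0,\dots,X_n):=(\varepsilon(\Box X_0),\Box X_0,\dots,\Box X_{n-1}),
\]
and likewise for $\Dia$. Then $A:=A^0\times\dots\times A^n$ is a common subalgebra of $B_1$ and $B_2$.

Every flat theorem of $L$ is valid in $B_i$. In coordinate $0$ its value is the image under $\varepsilon$ of a variable-free instance, and so is $\top$. In coordinate $k+1$, the value of $\alpha_j$ is $\alpha_j(\bar X)$, where $\bar X$ lists the $k$-th coordinates of the arguments. We then apply~\eqref{eq:quasi} to $Y=\alpha_0(\bar X)\land(\alpha_1(\bar X)\to\alpha_2(\bar X))$, with the implication computed in $B_i^{k+1}$. Monotonicity and~\eqref{eq:ck} are flat, so $B_i$ is an $L$-algebra.

Put $v_i(p):=(\bot,p,\dots,p)$. By induction on the subformulas $\alpha$ of $\phi_i$, the $k$-th coordinate of $v_i(\alpha)$ is $\alpha$ whenever $k$ exceeds the modal depth of $\alpha$. Suppose that some element of $A$ lies between $v_1(\phi_1)$ and $v_2(\phi_2)$. Its last coordinate is a filter $Y$ of $F_0$ with $\phi_1\le Y$ and $Y\le\phi_2$. The second inequality gives $y\in Y$ with $y\le\phi_2$, and the first gives $\phi_1\le y$. So $y$ is an interpolant, a contradiction. Hence we have a witness.
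\end{proof}

\subsection{The interaction axiom without distribution}

We use two classical facts. The first is Maksimova's superamalgamation theorem~\cite{Mak77}. It states that Heyting algebras $F_1,F_2$ with a common subalgebra $F_0$ embed into one Heyting algebra $H$, compatibly on $F_0$, so that for $x_1\in F_1$ and $x_2\in F_2$ with $x_1\le x_2$ in $H$ some element of $F_0$ lies between them. The second is Diego's theorem~\cite[Sect.~5.4]{CZ97}. It states that a finite subset of a Heyting algebra has a finite closure under $\land$ and $\to$.

\begin{theorem}\label{thm:Ionly}
For $L\in\{\CK\oplus\axI,\WK\oplus\axI\}$, Craig interpolant existence is decidable for implications of modal depth at most one.
\end{theorem}
\begin{proof}
Suppose that $\phi_1\to\phi_2$ has modal depth at most one and has no interpolant. Superamalgamate the Heyting reducts of $F_1$ and $F_2$ over $F_0$ in $H$. Then $\phi_1\not\le\phi_2$ in $H$. Let $K\subseteq H$ be the closure under $\land$ and $\to$ of $\bot$ and the subformulas of $\phi_1$ and $\phi_2$. Let $H'$ be the set of joins of elements of $K$. This is a finite sublattice of $H$, and so a Heyting algebra.

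For $k\in K$ let $R^i_k:=\{x\in F_i\mid k\le\Box x\}$, which is a filter. For $X\in\wh F_i$ define
\begin{align*}
\Box'X&:=\textstyle\bigvee\{k\in K\mid R^i_k\le X\},\\
\Dia'X&:=\textstyle\bigwedge\{k\in K\mid\Dia x\le k\text{ for some }x\in X\}.
\end{align*}
Both maps are monotone, and on $\wh F_0$ they do not depend on $i$. We have $\Box'X\le\Box x$ for all $x\in X$. We also have $\Dia'X\in K$, and $\Dia x\le\Dia'X$ for some $x\in X$, because $X$ is directed. If $\Box\beta$ is a subformula of $\phi_i$ then $\Box'\beta=\Box\beta$, and likewise for $\Dia$.

Obtain $A^1,B^1_1,B^1_2$ from Lemma~\ref{lem:layer}, where $G_i$ consists of the subformulas of $\phi_i$ and the filters $R^i_k$. On $B_i:=B_i^1\times H'$ define
\[
\Box(X,h):=(\top,\Box'X),\qquad\Dia(X,h):=(\bot,\Dia'X).
\]
Then $A:=A^1\times H'$ is a common subalgebra. All axioms of $L$ hold trivially in the first coordinate. We check the second.

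Clearly $\Box'\top=\top$. We have $\Box'X\land\Box'Y\le\Box'(X\land Y)$, since $K$ is closed under meets and $R^i_{k\land k'}\le R^i_k\land R^i_{k'}$. If $L$ contains $\axN$, then $\Dia'\bot=\bot$.

For the last law of~\eqref{eq:ck}, let $R^i_k\le X$ and $l:=\Dia'(X\land Y)$. Choose $x\in X$ and $y\in Y$ with $\Dia(x\land y)\le l$. Since $k\le\Box x$, we have $\Dia y\le k\to l$. As $k\to l\in K$, it follows that $k\land\Dia'Y\le l$. Taking the join over all such $k$ gives $\Box'X\land\Dia'Y\le l$.

For $\axI$, let $X,Y\in B_i^1$. Since every element of $H'$ is a join of elements of $K$, it suffices to show that $k\land\Dia'X\le\Box'Y$ implies $k\le\Box'(X\to Y)$ for $k\in K$. Choose $x\in X$ with $\Dia x\le\Dia'X$. For every $y\in Y$ we have $k\le\Dia x\to\Box y\le\Box(x\to y)$, so $x\to y\in R^i_k$. Hence $R^i_k\land X\le Y$. As $R^i_k\in B^1_i$, we get $R^i_k\le X\to Y$ in $B^1_i$, and so $k\le\Box'(X\to Y)$.

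Thus $B_i$ is an $L$-algebra. Put $v_i(p):=(p,p)$. For a modality-free subformula $\beta$ of $\phi_i$, the first coordinate of $v_i(\beta)$ is $\beta$. By induction, the second coordinate of $v_i(\alpha)$ is then $\alpha$ for every subformula $\alpha$ of $\phi_i$. Since $\phi_1\not\le\phi_2$ in $H'$, we have a witness.
\end{proof}

\begin{corollary}\label{cor:dichotomy}
Let $X\subseteq\{\axN,\axC,\axI\}$. For implications of modal depth at most one, Craig interpolant existence in $\CK\oplus X$ is undecidable if and only if $X$ contains both $\axC$ and $\axI$. If $\axI\notin X$, the problem is decidable for all implications.
\end{corollary}
\begin{proof}
Combine Corollary~\ref{cor:undec} with Theorems~\ref{thm:flat} and~\ref{thm:Ionly}.
\end{proof}

\section{Conclusion}

In $\CK$ and $\WK$, uniform interpolants always exist and can be computed~\cite{GS26}. Adding $\axC$ and $\axI$ makes it undecidable whether a given valid implication has any interpolant at all. The same holds in $\IK$, throughout its modal cube, and in $\sys{IGL}$. Consequently, no terminating procedure for these logics, proof-theoretic or otherwise, can return an interpolant whenever one exists and report failure in the remaining cases.

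Several questions are not settled here. The first is whether Theorem~\ref{thm:Ionly} extends to arbitrary modal depth; our proof amalgamates the two sides at the outermost level, and this step does not iterate. The second is the existence problem for uniform post-interpolants, which intuitionistically are not dual to pre-interpolants. The third is the exact complexity of the decidable cases, since the witnesses in Theorem~\ref{thm:flat} may be of non-elementary size. Finally, one may ask whether interpolation for $\IK$ can be restored by adding connectives while keeping validity decidable.

\end{document}
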